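\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Exact Minimax Rates for First Hitting Diffusion Models\\ without Density Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First hitting diffusion models generate data on the boundary of a known domain by running a learned diffusion until it exits. For the sphere in $\R^d$, $d\ge3$, Bienewald and Trottner obtained the total variation rate $n^{-\alpha/(2\alpha+d-1)}(\log n)^{7/2}$ for Sobolev densities of integer order $\alpha>(d-1)/2$ that are bounded away from zero. We prove the exact minimax rate $n^{-\alpha/(2\alpha+d-1)}$ for every smooth bounded domain in dimension $d\ge2$, every $\alpha>0$, and $B^\alpha_{1,\infty}$-densities that may vanish or be unbounded. The score is learned by minimising the usual denoising loss over ReLU networks. For $\alpha\geq1$ we add an accept--reject step, which is computed from the learned score and needs a bounded mean number of trials. The procedure can be made adaptive to $\alpha$. The original sampler also attains the exact rate if $\alpha<1$, or, with a suitably restricted network class, for $B^\alpha_{2,\infty}$-densities that are bounded below.
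\end{abstract}

\section{Introduction}

Score-based generative models learn the drift of a diffusion whose terminal value follows the data distribution. In the first hitting diffusion models (FHDMs) of Ye, Wu and Liu \cite{ye}, the terminal time is the exit time from a domain whose boundary carries the data. The drift is the logarithmic gradient of a positive harmonic function, and it is fitted by denoising score matching along bridges to the observations.

The statistical theory of FHDMs was started by Bienewald and Trottner \cite{BT}. They consider $n$ observations on the unit sphere of $\R^d$, $d\ge3$, with a density that is bounded away from zero and belongs to $H^\alpha$ for an integer $\alpha>(d-1)/2$. Their main theorem bounds the expected total variation error of a ReLU-based FHDM by a multiple of $n^{-\alpha/(2\alpha+d-1)}(\log n)^{7/2}$. Rough densities, densities without a lower bound and other manifolds are left as open problems. To our knowledge, theirs is the only convergence rate available for these models.

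\subsection*{Our contribution}
We remove the logarithmic factor, the restriction on $\alpha$ and the lower bound, and we replace the sphere by the boundary of any smooth bounded domain in $\R^d$, $d\geq 2$. Theorem~\ref{thm:main} gives
\[
\E[\TV(\Pi^*,\hat\Pi_n)]\le C n^{-\frac{\alpha}{2\alpha+d-1}}
\]
uniformly over balls of the Besov space $B^\alpha_{1,\infty}$, for every $\alpha>0$. It holds for any approximate minimiser of the denoising loss over any sufficiently large network class. For $\alpha<1$ the sampler is that of \cite{BT}, and for $\alpha\ge1$ we append an accept--reject step. Theorem~\ref{thm:adapt} attains the same rate without knowledge of $\alpha$. Theorem~\ref{thm:proj} shows that, for densities bounded below, the logarithm can be removed for all $\alpha>0$ without changing the sampler.

Both steps of the main argument come from Harnack's inequality. First, the score of \emph{any} boundary measure is analytic at the scale of the distance to the boundary, with universal constants. Networks can therefore reproduce the score of the empirical measure, and the law of the trained diffusion at depth $t$ is close to a Poisson kernel density estimator. This estimator has the right variance, but its bias is in general of order $t$ at best. Second, the learned score determines the ratios between the estimators at depths $t,2t,\dots,mt$, and these ratios are bounded. Richardson extrapolation to depth zero can thus be carried out by rejection sampling, even where the target vanishes.

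\subsection*{Related work}
For diffusion models with Gaussian noise and a fixed horizon, nearly minimax rates under a density lower bound go back to Oko, Akiyama and Suzuki \cite{oko}. Without a lower bound, total variation rates are known for smoothness at most two and up to logarithms. They were proved by Zhang et al.\ \cite{zhang} for kernel scores, and by Fu and Lee \cite{fulee} and Gao and Jiao \cite{gao} for networks. The result of \cite{gao} for smoothness above two again assumes a lower bound. St\'ephanovitch, Aamari and Levrard \cite{steph} treat arbitrary smoothness in Wasserstein distance, up to logarithms and under structural conditions on the density. Rates without logarithms were obtained by Dou et al.\ \cite{dou} for explicit score estimators and by Miyatake \cite{miya} for trigonometric ones, in both cases for densities bounded above and below. These works concern a different model, and none of them gives the exact rate for arbitrary smoothness and vanishing densities.

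We borrow several ideas. Approximating an empirical score by a network is used in \cite{fulee}, and local analyticity of scores of arbitrary measures is used in \cite{gao}. Bias reduction by combining bandwidths is the generalised jackknife of \cite{SS}. Our selection rule is the minimum distance method of \cite{DL}. The proof of Theorem~\ref{thm:proj} combines the likelihood argument of \cite{BC,tzhang} with covering sets as in \cite{YB}.

\subsection*{Notation}
We put $k=d-1$ and write $\|\cdot\|$ for the Euclidean norm. For a signed measure, $\|\mu\|_1$ is the total mass of $|\mu|$, so that $\TV(\mu,\mu')=\frac12\|\mu-\mu'\|_1$. For a function on the boundary, $\|f\|_p$ is the $L^p$-norm with respect to the harmonic measure $\omega$ defined below. Constants $c,C>0$, and the meaning of ``large $n$'', depend only on the domain, the starting point and the parameters $m,\alpha,R,\pi_{\min}$ that occur in the statement.

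\subsection*{Structure of the paper}
Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:proof} derives them from five propositions, and Section~\ref{sec:concl} discusses what remains open. All other proofs are in the appendices.

\section{Setting and main result}\label{sec:main}

Let $D\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^\infty$ boundary and surface measure $\sigma$. Let $W$ be a Brownian motion started at a fixed $z_0\in D$, and let $q(x\mid z)$ be the Poisson kernel of $D$. The exit law of $W$ is $\omega(\mathrm dx)=q(x\mid z_0)\sigma(\mathrm dx)$, and its density is smooth and strictly positive.

Let $\cH$ be the set of positive harmonic functions $g$ on $D$ with $g(z_0)=1$. Given i.i.d.\ observations $X_1,\dots,X_n$ from $\Pi^*=\pi^*\omega$, the functions
\[
K_x(z)=\frac{q(x\mid z)}{q(x\mid z_0)},\qquad h=\int_{\partial D}K_x\,\Pi^*(\mathrm dx),\qquad h_n=\frac1n\sum_{i=1}^nK_{X_i}
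\]
all belong to $\cH$. The function $h$ is the Poisson integral of $\pi^*$, and $\nabla\log h$ is the \emph{score}.

Write $\delta(z)=\operatorname{dist}(z,\partial D)$, let $\nu(x)$ be the inward unit normal, and put $x_t=x+t\nu(x)$ and $D_t=\{z\in D:\delta(z)>t\}$. For small $t$, the map $x\mapsto x_t$ is a diffeomorphism from $\partial D$ onto $\partial D_t$, whose inverse we call the projection. Let $\tau_t$ be the exit time of a path from $D_t$. Let $G_t$ be the expected occupation density of $W$ before $\tau_t$, that is, the Green function of $D_t$ with pole $z_0$. Let $\kappa_t$ be the $\sigma$-density of the projection of $W_{\tau_t}$, so that $\omega=\kappa_0\sigma$. For the unit ball, $x_t=(1-t)x$ and $\kappa_t(x)=q(x\mid z_0/(1-t))$.

\begin{lemma}\label{lem:geom}
There is $t_0\in(0,1\wedge\delta(z_0)/2)$ with the following properties.
\begin{enumerate}
\item[(i)] For $0\le t\le u\le t_0$, we have $|\kappa_t/\kappa_0-1|\le Ct\le\frac12$ and $G_t(x_u)\ge c(u-t)$ on $\partial D$.
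\item[(ii)] Every $g\in\cH$ satisfies $\|\nabla\log g\|\le d/\delta$ and $g\le C\delta^{-k}$ on $D$, as well as $\int g(x_t)\kappa_t(x)\,\sigma(\mathrm dx)=1$ for $0<t\le t_0$.
\end{enumerate}
\end{lemma}

Let $0<\eps\le t\le t_0$. For a locally Lipschitz field $s\colon D\to\R^d$, consider
\[
\mathrm dZ^s_v=s(Z^s_v)\dd v+\mathrm dW_v,\qquad Z^s_0=z_0 .
\]
We write $\PP^s_\eps$ for the law of $Z^s$ stopped at $\tau_\eps$, and $\mu^s_t$ for the law of the projection of $Z^s_{\tau_t}$. If $s=\nabla\log g$ with $g\in\cH$, we write $\Q^g_\eps$ and $\mu^g_t$ instead. The explicit score matching loss is
\[
\cE_\eps(g,s)=\int_{D_\eps}G_\eps\, g\,\|s-\nabla\log g\|^2\dd z .
\]
The next lemma collects standard facts on $h$-transforms; see \cite{BT} for the ball.

\begin{lemma}\label{lem:girsanov}
The law $\Q^g_\eps$ has density $g(W_{\tau_\eps})$ with respect to that of the stopped Brownian motion. Its expected occupation density is $G_\eps g$, and $\mu_t^g(\mathrm dx)=g(x_t)\kappa_t(x)\sigma(\mathrm dx)$. Moreover, $\Q^g_\eps$ and $\PP^s_\eps$ are equivalent, and
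\[
\KL(\Q^g_\eps\,\|\,\PP^s_\eps)=\tfrac12\cE_\eps(g,s),\qquad
\TV(\mu^g_t,\mu^s_t)\le\TV(\Q^g_\eps,\PP^s_\eps)\le\tfrac12\sqrt{\cE_\eps(g,s)} .
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:tech}.

\subsection{Assumptions on the target distribution}

Sobolev and Besov spaces on $\partial D$ are defined through a finite atlas. For $\alpha,R,\pi_{\min}>0$ we consider two classes of probability densities with respect to $\omega$:
\begin{align*}
\cP^\alpha(R)&=\{\pi:\ \|\pi\|_{B^\alpha_{1,\infty}(\partial D)}\le R\},\\
\cP^\alpha_+(R,\pi_{\min})&=\{\pi:\ \|\pi\|_{B^\alpha_{2,\infty}(\partial D)}\le R,\ \pi\ge\pi_{\min}\}.
\end{align*}
Since $H^\alpha\subset B^\alpha_{2,\infty}\subset B^\alpha_{1,\infty}$, both cover the targets of \cite{BT}. The first class imposes no pointwise bounds. For example, it contains the uniform distribution on a spherical cap, with $\alpha=1$.

\subsection{Generation and estimation strategy}

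Training is as in \cite{BT}. Let $Z^x$ be the bridge to $x\in\partial D$, that is, the diffusion with drift $\nabla\log K_x$. The denoising loss is
\[
L_s(x)=\E\int_0^{\tau_\eps}\|s(Z^x_v)-\nabla\log K_x(Z^x_v)\|^2\dd v=\cE_\eps(K_x,s).
\]
Given a class $\cS$ of locally Lipschitz fields and a tolerance $\eta\ge0$, let $\hat s\in\cS$ be any measurable estimator with
\begin{equation}\label{eq:erm}
\frac1n\sum_{i=1}^nL_{\hat s}(X_i)\le\inf_{s\in\cS}\frac1n\sum_{i=1}^nL_s(X_i)+\eta .
\end{equation}
Let $\mathrm{NN}(\mathsf L,\mathsf W,\mathsf S,\mathsf B)$ be the set of ReLU networks $\R^d\to\R^d$ with depth at most $\mathsf L$, width at most $\mathsf W$, and at most $\mathsf S$ non-zero parameters, each bounded by $\mathsf B$ in modulus. With the constant $C_0=C_0(D)$ of Proposition~\ref{prop:net}, put
\[
\cS_n(N)=\Big\{\phi\in\mathrm{NN}\big(C_0\log^2n,\ C_0N\log^dn,\ C_0N\log^{d+2}n,\ n^{C_0}\big):\ \|\phi\|\le\frac{d+1}{\delta}\text{ on }D\Big\}.
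\]
For the ball, this growth condition implies the one imposed in \cite{BT}.

The sampler of \cite{BT} returns the projection of $Z^{\hat s}_{\tau_\eps}$, which has law $\mu_\eps^{\hat s}$. We call it the \emph{projection sampler}. To define its correction, fix an integer $m\ge1$ and a depth $t$ with $2\eps\le t<t_0/m$. Put $c_j=(-1)^{j-1}\binom mj$ and
\[
\lambda^s_j(x)=j^d\wedge\exp\Big(\int_t^{jt}\langle\nu(x),s(x_u)\rangle\dd u\Big),\qquad
w^s(x)=\frac{\kappa_0(x)}{\kappa_t(x)}\Big(\sum_{j=1}^mc_j\lambda_j^s(x)\Big)_+ .
\]
By Lemma~\ref{lem:geom}, $0\le w^s\le M:=2^{m+1}m^d$. For the ball with $z_0=0$, the factor $\kappa_0/\kappa_t$ equals one.

\begin{algo}[corrected sampler]\label{alg}
Compute $\hat s$ as in \eqref{eq:erm}. Then repeat the following steps, with fresh randomness, until a point is accepted.
\begin{enumerate}
\item Run $Z^{\hat s}$ until $\tau_t$, and let $x$ be the projection of the exit point.
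\item Accept and return $x$ with probability $w^{\hat s}(x)/M$.
\end{enumerate}
\end{algo}

Given the data, the output has law $\Pi_t^{\hat s}$, where
\[
\Pi^s_t=\frac{w^s\mu^s_t}{a^s_t},\qquad a^s_t=\int w^s\dd\mu^s_t,
\]
and the mean number of runs is $M/a_t^{\hat s}$. The algorithm imitates the extrapolation operator
\[
T_tg(x)=\sum_{j=1}^mc_j\,g(x_{jt}),\qquad x\in\partial D.
\]

\subsection{Main result}

Put
\[
b_n=n^{-1/(2\alpha+d-1)},\qquad r_n=b_n^\alpha=(nb_n^k)^{-1/2}=n^{-\alpha/(2\alpha+d-1)} .
\]

\begin{theorem}\label{thm:main}
Let $\alpha,R>0$ and let $m>\alpha$ be an integer. Let $\hat s$ satisfy \eqref{eq:erm} with $\eta\le r_n^2$, for any class $\cS\supset\cS_n(\eps^{-k})$ of locally Lipschitz fields. The following holds for large $n$.
\begin{enumerate}
\item[(i)] If $\eps=b_n/2$ and $t=b_n$, then
\[
\sup_{\pi^*\in\cP^\alpha(R)}\E\big[\TV(\Pi^*,\Pi^{\hat s}_t)\big]\le Cn^{-\alpha/(2\alpha+d-1)} .
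\]
For every realisation of the data, Algorithm~\ref{alg} needs at most $2M$ runs on average.
\item[(ii)] If $\alpha<1$ and $\eps=b_n$, the same risk bound holds for the projection sampler $\mu_\eps^{\hat s}$.
\end{enumerate}
\end{theorem}

The class $\cS_n(\eps^{-k})$ has the same order of depth as the class in \cite{BT}. Up to logarithms, it also has the same width and sparsity, namely $n^{(d-1)/(2\alpha+d-1)}$. The theorem puts no upper bound on the size of $\cS$.

For adaptation, suppose that $2n$ observations are available, and train once on the first $n$ with $\eps=n^{-1/k}$. Let $\mathcal T=\{2^i\eps:i\ge1\}\cap(0,1/\log n]$ and $\mathcal F=\{\operatorname{sign}(T_th_n-T_{t'}h_n):t,t'\in\mathcal T\}$. Let $\hat t\in\mathcal T$ minimise
\[
\Gamma(t)=\max_{f\in\mathcal F}\Big|\int f\,T_th_n\dd\omega-\frac1n\sum_{i=1}^nf(X_{n+i})\Big| .
\]

\begin{theorem}\label{thm:adapt}
Fix $m\geq 1$, and let $\hat s$ satisfy \eqref{eq:erm} with $\eps=n^{-1/k}$, $\eta\le1/n$ and $\cS\supset\cS_n(n)$. For every $\alpha\in(0,m)$ and $R>0$, the conclusions of Theorem~\ref{thm:main}(i) hold for $\Pi^{\hat s}_{\hat t}$.
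\end{theorem}

The next result keeps both the loss and the sampler of \cite{BT}. Its second part covers the assumptions made there.

\begin{theorem}\label{thm:proj}
Let $\alpha,R,\pi_{\min}>0$ and $\eps=1/n$. For large $n$ there is a deterministic finite class $\cS\subset\cS_n(n^k)$ such that every empirical risk minimiser $\hat s$ over $\cS$ satisfies
\[
\sup_{\pi^*\in\cP_+^\alpha(R,\pi_{\min})}\E\big[\TV(\Pi^*,\mu^{\hat s}_\eps)\big]\le Cn^{-\alpha/(2\alpha+d-1)} .
\]
If $D$ is the unit ball, $\alpha>(d-1)/2$, and the $B^\alpha_{2,\infty}$-norm in the definition of $\cP_+^\alpha$ is replaced by the $H^\alpha$-norm, then one can take $\cS\subset\cS_n(b_n^{-k})$.
\end{theorem}

These rates cannot be improved. The following bound is classical in nature and is given for the sphere in \cite{BT}; Appendix~\ref{app:main} contains a short proof.

\begin{proposition}\label{prop:lower}
Let $\pi_{\min}<1$, and let $R$ exceed the relevant norm of the constant function $1$. Over each of the above classes, the minimax total variation risk is at least $c\,r_n$.
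\end{proposition}

\begin{remark}
On the ball with $z_0=0$, take $\pi^*(x)=1+\frac12\langle x,e_1\rangle$. Then $\mu^h_t$ has $\omega$-density $1+\frac{1-t}2\langle x,e_1\rangle$, so projection has bias of order $t$ even for analytic targets. Theorem~\ref{thm:main}(i) removes this bias by extrapolation. Theorem~\ref{thm:proj} instead stops much closer to the boundary and controls the variance through the class $\cS$.
\end{remark}

\section{Proof of the total variation convergence rate}\label{sec:proof}

\subsection{Early-stopping bound}

Extrapolation reduces the bias to order $t^\alpha$, while the stochastic error keeps the order of that of a kernel estimator.

\begin{proposition}\label{prop:bias}
Let $0<\alpha<m$, $0<t<t_0/m$ and $\pi^*\in\cP^\alpha(R)$. Then
\[
\|T_th-\pi^*\|_1\le Ct^\alpha,\qquad \E\|T_th_n-T_th\|_1\le C(nt^k)^{-1/2}.
\]
\end{proposition}

The next bound is deterministic. It shows that the corrected sampler is stable with respect to the score matching loss, with a constant that does not depend on $g$.

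\begin{proposition}\label{prop:stab}
Let $g\in\cH$, let $s$ be locally Lipschitz, and let $0<2\eps\le t<t_0/m$. Then $a^s_t\ge1-Ct-C\sqrt{\cE_\eps(g,s)}$. If $a_t^s>0$, then
\begin{equation}\label{eq:stab}
\TV(\Pi^*,\Pi^s_t)\le\|T_tg-\pi^*\|_1+C\sqrt{\cE_\eps(g,s)} .
\end{equation}
For the projection sampler and any $0<\eps\leq t_0$,
\begin{equation}\label{eq:stabproj}
\TV(\Pi^*,\mu^s_\eps)\le\int|g(x_\eps)-\pi^*(x)|\,\omega(\mathrm dx)+C\eps+\TV(\Q^g_\eps,\PP^s_\eps).
\end{equation}
\end{proposition}

The proofs are in Appendix~\ref{app:early}.

\subsection{Generalisation error}

For Theorems~\ref{thm:main} and~\ref{thm:adapt} we compare $\hat s$ with the empirical score, and no covering numbers are needed.

\begin{proposition}\label{prop:emp}
If $\hat s$ satisfies \eqref{eq:erm}, then $\cE_\eps(h_n,\hat s)\le\inf_{s\in\cS}\cE_\eps(h_n,s)+\eta$.
\end{proposition}

For Theorem~\ref{thm:proj} we use that \eqref{eq:erm} is a maximum likelihood problem on path space. This gives an oracle inequality without the factor $\sup_{s,x}L_s(x)$, which is one source of logarithms in \cite{BT}.

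\begin{proposition}\label{prop:oracle}
If $\cS$ is finite and deterministic and $\eta=0$, then
\[
\E\big[\TV(\Q^h_\eps,\PP^{\hat s}_\eps)^2\big]\le\frac12\min_{s\in\cS}\cE_\eps(h,s)+\frac{2\log|\cS|}n .
\]
\end{proposition}

The proofs are in Appendix~\ref{app:general}.

\subsection{Approximation error}

The following result is proved in Appendix~\ref{app:approx}. It assumes nothing about the boundary values of $g$.

\begin{proposition}\label{prop:net}
The constant $C_0$ can be chosen such that the following holds for large $n$. For every $\eps\in[1/n,t_0]$ and every positive harmonic function $g$ on $D$, there is $\phi\in\cS_n(\eps^{-k})$ with
\[
\|\phi-\nabla\log g\|_{L^{2d}(D_\eps)}\le n^{-d}.
\]
\end{proposition}

The singularity of $G_0$ at $z_0$ is of order $\|z-z_0\|^{2-d}$, or logarithmic if $d=2$, so $G_0\in L^{d/(d-1)}(D)$. Also $G_\eps\le G_0$. By H\"older's inequality and Lemma~\ref{lem:geom}(ii), for $\eps\ge1/n$, $\tilde g\in\cH$ and large $n$,
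\begin{equation}\label{eq:holder}
\|F\|_{L^{2d}(D_\eps)}\le n^{-d}\quad\Longrightarrow\quad\int_{D_\eps}G_\eps\,\tilde g\,\|F\|^2\dd z\le Cn^{k-2d}\le\frac1n .
\end{equation}

\subsection{Proof of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:net} to $g=h_n$. Together with \eqref{eq:holder} and Proposition~\ref{prop:emp}, it gives
\begin{equation}\label{eq:fit}
\cE_\eps(h_n,\hat s)\le\eta+1/n
\end{equation}
for every realisation of the data. The right-hand side is at most $2r_n^2$.

For (i), use Proposition~\ref{prop:stab} with $g=h_n$. It yields $a_t^{\hat s}\ge1/2$ for large $n$, which bounds the number of runs. By \eqref{eq:stab} and Proposition~\ref{prop:bias},
\[
\E\big[\TV(\Pi^*,\Pi_t^{\hat s})\big]\le C\big(b_n^\alpha+(nb_n^k)^{-1/2}+r_n\big)= 3Cr_n .
\]
For (ii), use \eqref{eq:stabproj} with $g=h_n$. The expectation of its first term is at most $Cr_n$ by Proposition~\ref{prop:bias} with $m=1$. The second term is $Cb_n\le Cr_n$. The third is at most $r_n$ by Lemma~\ref{lem:girsanov} and \eqref{eq:fit}.
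\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
The bound \eqref{eq:fit} still holds, now with right-hand side at most $2/n$. For large $n$, Proposition~\ref{prop:stab} applies to all $t\in\mathcal T$ simultaneously. Hence $a^{\hat s}_{\hat t}\ge1/2$ and
\[
\TV(\Pi^*,\Pi^{\hat s}_{\hat t})\le\|T_{\hat t}h_n-\pi^*\|_1+Cn^{-1/2}.
\]
Let $\Xi=\max_{f\in\mathcal F}|n^{-1}\sum_if(X_{n+i})-\int f\dd\Pi^*|$. Conditionally on the first $n$ observations, Hoeffding's lemma gives $\E\Xi\le\sqrt{2\log(2|\mathcal T|^2)/n}\le Cr_n$. For $t\in\mathcal T$, testing against $\operatorname{sign}(T_{\hat t}h_n-T_th_n)$ shows that
\[
\|T_{\hat t}h_n-T_th_n\|_1\le\Gamma(\hat t)+\Gamma(t)\le2\Gamma(t)\le2\|T_th_n-\pi^*\|_1+2\Xi .
\]
Thus $\|T_{\hat t}h_n-\pi^*\|_1\le3\|T_th_n-\pi^*\|_1+2\Xi$. For large $n$, the grid $\mathcal T$ contains a point $t\in[b_n,2b_n]$, and Proposition~\ref{prop:bias} completes the proof.
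\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
A ball of $B^\alpha_{2,\infty}$ on a bounded $k$-dimensional domain has $L^2$-metric entropy at most $Cr^{-k/\alpha}$ at scale $r\leq 1$ \cite[Section~3.3]{ET}. By a finite atlas, the same holds on $\partial D$. The target class therefore contains an $r_n$-net $\pi_1,\dots,\pi_J$ in $L^2(\omega)$ with $\log J\le Cr_n^{-k/\alpha}=Cnr_n^2$. Let $g_i\in\cH$ be the Poisson integral of $\pi_i$. Let $s_i$ be the network that Proposition~\ref{prop:net} provides for $g_i$, and put $\cS=\{s_1,\dots,s_J\}$.

Choose $i$ with $\|\pi^*-\pi_i\|_2\le r_n$. The densities $h(W_{\tau_\eps})$ and $g_i(W_{\tau_\eps})$ are the conditional expectations of $\pi^*(W_{\tau_0})$ and $\pi_i(W_{\tau_0})$ given the stopped path. By Lemma~\ref{lem:girsanov} and the data processing inequality,
\[
\tfrac12\cE_\eps(h,\nabla\log g_i)=\KL(\Q^h_\eps\,\|\,\Q^{g_i}_\eps)\le\int\pi^*\log\frac{\pi^*}{\pi_i}\dd\omega\le\int\frac{(\pi^*-\pi_i)^2}{\pi_i}\dd\omega\le Cr_n^2 .
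\]
With \eqref{eq:holder}, we get $\cE_\eps(h,s_i)\le2\cE_\eps(h,\nabla\log g_i)+2/n\le Cr_n^2$. Proposition~\ref{prop:oracle} now gives $\E[\TV(\Q^h_\eps,\PP^{\hat s}_\eps)]\le Cr_n$.

Finally, use \eqref{eq:stabproj} with $g=h$. By Proposition~\ref{prop:bias} with $m=1$ and smoothness $\alpha\wedge\frac12$, the first two terms are at most $Cn^{-(\alpha\wedge1/2)}\le Cr_n$. The smaller networks for the ball are constructed in Appendix~\ref{app:approx}.
\end{proof}

\section{Conclusion}\label{sec:concl}

FHDMs trained by denoising score matching attain the exact minimax rate in total variation on smooth boundaries, for all orders of smoothness and without pointwise bounds on the density. In Theorems~\ref{thm:main} and~\ref{thm:adapt} the network essentially fits the empirical score, and all regularisation comes from the stopping depth.

Some limitations remain. We have not shown that the projection sampler alone is optimal when $\alpha\ge1$ and the density may vanish; in that case we rely on the accept--reject step. This step needs the ratio $\kappa_0/\kappa_t$, which is free of the data but explicit only for special domains, and its cost $M$ is exponential in $m$ and $d$. The class in Theorem~\ref{thm:proj} is a covering set, not a full network class. As in \cite{BT}, we assume that the loss is evaluated exactly and that the diffusion is simulated exactly. We also treat the line integrals in $w^{\hat s}$ as exact.

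\appendix

\section{Technical results on Green functions and $h$-transforms}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
(i) Choose $a>0$ such that $3a<\delta(z_0)$ and $(x,u)\mapsto x_u$ is a diffeomorphism from $\partial D\times[0,3a]$ onto the closed collar of width $3a$. In these coordinates, $\mathrm dz=J_u(x)\sigma(\mathrm dx)\dd u$ with $J_u=1+O(u)$, and
\[
\kappa_t(x)=\tfrac12J_t(x)\,\partial_uG_t(x_u)\big|_{u=t}.
\]
The function $G_0$ is smooth on the collar and vanishes on $\partial D$. By Hopf's lemma, $\kappa_0\ge c$.

Let $\chi$ be smooth, equal to $1$ on $[0,a]$ and to $0$ on $[2a,\infty)$. For $t\le a$, put $v_t(x_u)=\chi(u)G_0(x_t)$, extended by zero. Since $G_0(x_t)=t\int_0^1\langle\nu(x),\nabla G_0(x_{\theta t})\rangle\dd\theta$, we have $\|v_t\|_{C^2}\le Ct$. The function $G_0-G_t$ is harmonic in $D_t$. Hence $e_t=G_0-G_t-v_t$ vanishes on $\partial D_t$ and satisfies $|\Delta e_t|\le Ct$, so that $|e_t(z)|\le Ct\,\E^z\tau_t$.

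The domains $D_t$ are uniformly bounded and satisfy an exterior ball condition with a common radius. Comparison with the mean exit time from an annulus gives $\E^z\tau_t\le C\operatorname{dist}(z,\partial D_t)$. For $t\le u\le a$ we conclude that
\[
G_t(x_u)=G_0(x_u)-G_0(x_t)+O\big(t(u-t)\big)=(u-t)\big(2\kappa_0(x)+O(u)\big).
\]
Both claims follow for small $t_0$.

(ii) The mean value property gives $\nabla g(z)=\frac dr\int g(z+r\xi)\,\xi\,\bar\sigma(\mathrm d\xi)$ for $r<\delta(z)$, where $\bar\sigma$ is the uniform law on the unit sphere. As $g>0$, this implies $\|\nabla g(z)\|\le dg(z)/\delta(z)$. The integral identity is $\E g(W_{\tau_t})=g(z_0)$.

If $u=\delta(z)\le t_0/2$, average $g$ over the ball of radius $u/2$ around $z$. By the integral identity and (i),
\[
g(z)\le Cu^{-d}\int_{u/2}^{3u/2}\int_{\partial D} g(x_v)\,\sigma(\mathrm dx)\dd v\le Cu^{-k}.
\]
On $D_{t_0/2}$, the maximum principle gives $g\le C$.
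\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:girsanov}]
The process $g(W_{v\wedge\tau_\eps})$ is a bounded positive martingale. By It\^o's formula, it is the stochastic exponential of $\int_0^{\cdot\wedge\tau_\eps}\langle\nabla\log g(W),\mathrm dW\rangle$. Girsanov's theorem identifies the density of $\Q^g_\eps$. Conditioning this density at a fixed time and at $\tau_t$ gives the occupation density and $\mu^g_t$.

Both drifts are bounded on $\overline{D_\eps}$. Dynkin's formula for $z\mapsto e^{\lambda z_1}$ with large $\lambda$ shows that $\tau_\eps$ has finite mean under both laws. By Girsanov's theorem, the stopped laws are thus equivalent. Under $\Q^g_\eps$, their log-likelihood ratio is a centred stochastic integral plus $\frac12\int_0^{\tau_\eps}\|s-\nabla\log g\|^2(Z_v)\dd v$. This gives the formula for $\KL$. The remaining claims follow from Pinsker's inequality and $\tau_t\le\tau_\eps$.
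\end{proof}

\section{Remaining proofs for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Work in one chart, where $\omega$ has a smooth positive Lebesgue density $p$. Fix a non-zero $\psi\in C_c^\infty((0,1)^k)$ with integral zero. Choose $J\asymp b_n^{-k}$ functions $\psi_i=\psi((\cdot-y_i)/b_n)$ with disjoint supports in a fixed compact part of the chart, and put
\[
\pi_\theta=1+ar_n\,p^{-1}\sum_{i=1}^J\theta_i\psi_i,\qquad\theta\in\{-1,1\}^J .
\]
For each integer $j\geq 0$, we have $\|\pi_\theta-1\|_{H^j}\le C_jab_n^{\alpha-j}$. By interpolation, $\|\pi_\theta-1\|_{H^\alpha}\le Ca$. For small $a>0$, all $\pi_\theta$ therefore belong to the class in question.

Changing $\theta_i$ changes the density only on the support of $\psi_i$. The $L^1$-distance is of order $ar_nb_n^k$, and the squared Hellinger distance is at most $Ca^2r_n^2b_n^k=Ca^2/n$. Assouad's lemma \cite[Section~2.7]{tsy} gives the lower bound $cJr_nb_n^k\asymp r_n$.
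\end{proof}

\section{Proof of the early stopping bound}\label{app:early}

We use the following case of elliptic regularity in Besov spaces \cite[Theorems~1.1 and~1.3]{johnsen}; see also \cite{FR}. For $a>1$ and $1\le q\le\infty$, the map $f\mapsto(\Delta f,f|_{\partial D})$ is an isomorphism
\[
B^a_{1,q}(D)\to B^{a-2}_{1,q}(D)\times B^{a-1}_{1,q}(\partial D).
\]
For boundary data in $B^\alpha_{1,\infty}$, the resulting harmonic function is the Poisson integral. Indeed, the two agree for smooth data, and both depend continuously on the data in $B^{\alpha/2}_{1,1}$, where smooth functions are dense.

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
By the result just quoted, $h$ has an extension $\tilde h$ to $\R^d$ with $\|\tilde h\|_{B^{\alpha+1}_{1,\infty}(\R^d)}\le C$. Since $\alpha+1<m+1$, this space is the real interpolation space $(L^1,W^{m+1,1})_{(\alpha+1)/(m+1),\infty}$ \cite[Chapter~5, Section~4]{BS}. For $0<u\le t_0$ we can therefore write $\tilde h=f_0+f_1$ with
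\[
\|f_0\|_{L^1(\R^d)}+u^{m+1}\|f_1\|_{W^{m+1,1}(\R^d)}\le Cu^{\alpha+1}.
\]
Let $\varphi$ be a smooth radial probability density supported in the unit ball, and let $\varphi_u=u^{-d}\varphi(\cdot/u)$. By the mean value property, $h=\tilde h*\varphi_u$ on $D_u$. Placing the derivatives on $\varphi_u$ for $f_0$, and on $f_1$ otherwise, we obtain
\[
\|\nabla^{m+1}h\|_{L^1(D_u)}\le Cu^{\alpha-m}.
\]
Put $A(u)=\int|\partial_u^mh(x_u)|\,\omega(\mathrm dx)$. The Poisson kernel is smooth away from the boundary, so $A(t_0)\le C$. Integration along the normals gives
\[
A(u)\le A(t_0)+C\|\nabla^{m+1}h\|_{L^1(D_u)}\le Cu^{\alpha-m}.
\]
For small $v>0$, the integral formula for finite differences reads
\[
h(x_v)-\sum_{j=1}^mc_jh(x_{v+jt})=(-1)^m\int_{[0,t]^m}\partial_u^mh(x_u)\big|_{u=v+u_1+\dots+u_m}\dd u_1\cdots\mathrm du_m .
\]
The $L^1(\omega)$-norm of this expression is at most
\[
C\int_{[0,t]^m}(u_1+\dots+u_m)^{\alpha-m}\dd u_1\cdots\mathrm du_m=C't^\alpha,
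\]
where the integral converges because $\alpha>0$.

As $v\downarrow0$, we have $h(x_v)\to\pi^*(x)$ in $L^1(\omega)$. This is clear for continuous boundary data. It extends to $L^1(\omega)$ by density, because $\int K_y(x_v)\,\omega(\mathrm dx)\le2$ for all $y$ by Lemma~\ref{lem:geom}. The first bound follows.

For the second bound, Lemma~\ref{lem:geom}(ii) gives
\[
\operatorname{Var}h_n(x_u)\le n^{-1}\E[K_{X_1}(x_u)^2]\le Cn^{-1}u^{-k}h(x_u).
\]
Since $\int h(x_u)\,\omega(\mathrm dx)\le2$, Jensen's inequality yields $\E\int|h_n-h|(x_u)\,\omega(\mathrm dx)\le C(nu^k)^{-1/2}$. Now sum over $u=t,2t,\dots,mt$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Write $s_g=\nabla\log g$ and $\cE=\cE_\eps(g,s)$. Integrating the bound $\|s_g\|\le d/\delta$ along the normal gives
\begin{equation}\label{eq:harnack}
(t/u)^d\le g(x_u)/g(x_t)\le(u/t)^d,\qquad t\le u\le mt .
\end{equation}
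The truncation in $\lambda_j^{s_g}$ is thus inactive, and $\lambda^{s_g}_j(x)=g(x_{jt})/g(x_t)$. By Lemma~\ref{lem:girsanov},
\[
w^{s_g}\mu^g_t=(T_tg)_+\,\omega,\qquad\|w^s\mu_t^s-w^s\mu^g_t\|_1\le M\sqrt\cE .
\]
The map $y\mapsto j^d\wedge e^y$ is Lipschitz with constant $j^d$, so
\[
|w^s-w^{s_g}|(x)\le M\int_t^{mt}\|s-s_g\|(x_u)\dd u .
\]
By \eqref{eq:harnack} and the Cauchy--Schwarz inequality,
\begin{align*}
\int|w^s-w^{s_g}|\dd\mu_t^g
&\le C\int_t^{mt}\!\!\int_{\partial D}\big(g\,\|s-s_g\|\big)(x_u)\,\sigma(\mathrm dx)\dd u\\
&\le C\Big(\int_t^{mt}\!\!\int_{\partial D}u\,\big(g\,\|s-s_g\|^2\big)(x_u)\,\sigma(\mathrm dx)\dd u\Big)^{1/2}
\Big(\int_t^{mt}\!\!\int_{\partial D}\frac{g(x_u)}u\,\sigma(\mathrm dx)\dd u\Big)^{1/2}.
\end{align*}
For $u\ge t\ge2\eps$, Lemma~\ref{lem:geom}(i) gives $G_\eps(x_u)\ge cu/2$. The first factor is therefore at most $C\sqrt\cE$. The second is at most $C\sqrt{\log m}$ by Lemma~\ref{lem:geom}. Altogether,
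\begin{equation}\label{eq:unnorm}
\|w^s\mu^s_t-(T_tg)_+\,\omega\|_1\le C\sqrt\cE .
\end{equation}

Lemma~\ref{lem:geom} and $\sum_jc_j=1$ imply $\int T_tg\dd\omega=1+O(t)$. With \eqref{eq:unnorm}, this gives the lower bound on $a^s_t$. Next, $\|\Pi_t^s-w^s\mu_t^s\|_1=|1-a^s_t|\le\|w^s\mu^s_t-\Pi^*\|_1$. Hence
\[
\TV(\Pi^*,\Pi^s_t)\le\|w^s\mu^s_t-\Pi^*\|_1\le\|(T_tg)_+-\pi^*\|_1+C\sqrt\cE .
\]
Since $\pi^*\ge0$, dropping the positive part can only increase the right-hand side. This proves \eqref{eq:stab}.

Finally, $\int g(x_\eps)|\kappa_\eps(x)-\kappa_0(x)|\,\sigma(\mathrm dx)\le C\eps$ by Lemma~\ref{lem:geom}. Lemma~\ref{lem:girsanov} and the triangle inequality give \eqref{eq:stabproj}.
\end{proof}

\section{Proofs for Section 3.2}\label{app:general}

\begin{proof}[Proof of Proposition~\ref{prop:emp}]
In the expansion
\[
g\,\|s-\nabla\log g\|^2=g\|s\|^2-2\langle s,\nabla g\rangle+\|\nabla g\|^2/g,
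\]
the terms that involve $s$ are linear in $g$. Hence $n^{-1}\sum_i\cE_\eps(K_{X_i},s)-\cE_\eps(h_n,s)$ is finite and does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Write $\Q^x=\Q_\eps^{K_x}$ and drop the index $\eps$. By Lemma~\ref{lem:girsanov}, $\Q^h=\int\Q^x\,\Pi^*(\mathrm dx)$ and
\[
\tfrac12L_s(x)=\KL(\Q^x\,\|\,\Q^h)+U_s(x),\qquad U_s(x)=\int\log\frac{\mathrm d\Q^h}{\mathrm d\PP^s}\dd\Q^x .
\]
All terms are finite, since $K_x/h$ is bounded above and below on $\partial D_\eps$. Thus $\hat s$ minimises $\sum_iU_s(X_i)$, and $\E U_s(X_1)=\KL(\Q^h\,\|\,\PP^s)=\frac12\cE_\eps(h,s)$.

Let $H(s)=\int(\mathrm d\PP^s/\mathrm d\Q^h)^{1/2}\dd\Q^h$ be the Hellinger affinity. Jensen's inequality under $\Q^x$, followed by integration over $x$, gives $\E e^{-U_s(X_1)/2}\le H(s)$. Using independence and summing over $s\in\cS$, we obtain
\[
\E\exp\Big(-\frac12\sum_{i=1}^nU_{\hat s}(X_i)-n\log H(\hat s)\Big)\le|\cS| .
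\]
A second application of Jensen's inequality and the minimality of $\hat s$ yield
\[
-n\,\E\log H(\hat s)\le\log|\cS|+\frac n4\min_{s\in\cS}\cE_\eps(h,s).
\]
The claim follows from $\TV(\Q^h,\PP^s)^2\le1-H(s)^2\le-2\log H(s)$.
\end{proof}

\section{Proofs for Section 3.3}\label{app:approx}

We use \cite[Lemma~A.2]{SH}. For each $p\in\mathbb N$, it provides a ReLU network $\mathrm{Mult}_p\colon[0,1]^2\to[0,1]$ of depth $p+4$ and width $6$, with parameters bounded by one, such that $|\mathrm{Mult}_p(a,b)-ab|\le2^{-p}$.

\begin{proof}[Proof of Proposition~\ref{prop:net}]
\emph{Step 1: analyticity.} Let $z\in D$ and $r=\delta(z)/2$. For $\|y\|<r$, Poisson's formula reads
\[
g(z+y)=\int\frac{1-y\cdot y/r^2}{\big((\xi-y/r)\cdot(\xi-y/r)\big)^{d/2}}\,g(z+r\xi)\,\bar\sigma(\mathrm d\xi).
\]
There is $c_d\in(0,1/2)$ such that the kernel extends holomorphically to a neighbourhood of $\{y\in\mathbb C^d:\|y\|\le c_d\delta(z)\}$ and stays within $1/2$ of $1$ there, uniformly in $\xi$. Since $g>0$, the corresponding extension satisfies $|g(z+y)/g(z)-1|\le1/2$. Thus $y\mapsto\log(g(z+y)/g(z))$ is holomorphic and bounded by $1$ on this set.

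\emph{Step 2: cubes.} Take a Whitney decomposition of $D$ \cite[Chapter~VI]{stein} and subdivide each cube a fixed number of times. This gives cubes $Q=z_Q+\ell_Q[0,1]^d$ with disjoint interiors and union $D$, such that
\[
c\,\delta(z_Q)\le\ell_Q\le\frac{c_d}{4\sqrt d}\,\delta(z_Q).
\]
We keep only the cubes that meet $D_\eps$. On these, $\delta\ge\eps/2$ and $\ell_Q\ge c/n$. The set $\{z\in D:\delta(z)\le u\}$ has volume at most $Cu$, so at most $Cu^{-k}$ cubes satisfy $u\le\delta(z_Q)<2u$. Since $k\ge1$, summing over dyadic $u$ shows that at most $C\eps^{-k}$ cubes are kept.

\emph{Step 3: one cube.} Put $\gamma=n^{-2d(d+2)}$ and $y=(z-z_Q)/\ell_Q$. By Step~1 and Cauchy's estimates on the polydisc of radius $4$,
\[
\partial_i\log g(z)=\ell_Q^{-1}\sum_{\beta\in\mathbb N_0^d}a_{i,\beta}\,y^\beta,\qquad|a_{i,\beta}|\le(\beta_i+1)4^{-|\beta|-1}\le2^{-|\beta|},\qquad z\in Q.
\]
Truncate the series at $|\beta|\le p$. Compute each monomial from one of lower degree by a single application of $\mathrm{Mult}_p$, so that $y^\beta$ is approximated within $|\beta|2^{-p}$. The total error in each coordinate is at most $\ell_Q^{-1}(3^d(3/4)^p+2^dp2^{-p})$. With $p=\lceil C\log n\rceil$, we obtain a network $\phi_Q$ such that
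\[
\|\phi_Q-\nabla\log g\|\le\gamma\quad\text{on }Q.
\]
It has depth $O(p^2)$ and width $O(p^d)$. Apart from those in the output layer, each unit has $O(1)$ incoming weights, so there are $O(p^{d+2})$ non-zero parameters. For large $n$, Lemma~\ref{lem:geom}(ii) gives $\|\phi_Q\|\le(d+1)/\delta\le2(d+1)n$ on $Q$.

\emph{Step 4: gluing.} Put
\[
\psi_Q(z)=\frac{2(d+1)n}\gamma\Big(\min_{i\le d}\big(y_i\wedge(1-y_i)\big)\Big)_+ .
\]
Let $\bar\phi_Q$ be obtained by clipping each coordinate of $\phi_Q$ to $[-\psi_Q,\psi_Q]$. Minima and maxima are exact ReLU operations, so this costs $O(1)$ further layers. The network $\bar\phi_Q$ vanishes outside the interior of $Q$, satisfies $\|\bar\phi_Q\|\le\|\phi_Q\|$, and equals $\phi_Q$ when $y\in[\gamma,1-\gamma]^d$.

The sum $\phi=\sum_Q\bar\phi_Q$ therefore satisfies $\|\phi\|\le(d+1)/\delta$ on $D$. All its parameters are polynomially bounded in $n$. By Steps~2 and~3, $\phi\in\cS_n(\eps^{-k})$ for a suitable $C_0$. On $D_\eps$, the error $\|\phi-\nabla\log g\|$ is at most $\gamma$ outside a set of volume at most $2d\gamma|D|$, and at most $(2d+1)n$ on that set. Its $L^{2d}$-norm is thus at most $C\gamma+Cn\gamma^{1/(2d)}\le Cn^{-d-1}$, which is at most $n^{-d}$ for large $n$.
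\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:proj}]
Let $D$ be the unit ball and $\alpha>k/2$. Choose the net $\pi_1,\dots,\pi_J$ inside the class defined by the $H^\alpha$-norm. We replace its elements by polynomials that stay positive on a slightly larger ball.

Expand $\pi_i=\sum_{l\geq0}\pi_i^{(l)}$ into spherical harmonics of degree $l$. Let $p_i$ be the harmonic polynomial with boundary values $\sum_{l\le1/b_n}\pi_i^{(l)}$, so that $\|p_i-\pi_i\|_2\le Cr_n$. Put $\theta=1-b_n$. For $l\le1/b_n$ we have $\theta^{-l}-1\le Clb_n$. For $l\ge1$, the addition formula gives $\|\pi_i^{(l)}\|_\infty\le Cl^{(k-1)/2}\|\pi_i^{(l)}\|_2$. By the Cauchy--Schwarz inequality,
\[
\sup_{x\in\partial D}|p_i(x/\theta)-\pi_i(x)|\le C\sum_{l\ge1}(1\wedge lb_n)\|\pi_i^{(l)}\|_\infty\le C\Big(\sum_{l\ge1}(1\wedge lb_n)^2\,l^{k-1-2\alpha}\Big)^{1/2}.
\]
As $2\alpha>k$, the right-hand side tends to zero by dominated convergence, uniformly in $i$. For large $n$, the minimum principle thus gives $p_i\ge\pi_{\min}/2$ on the ball of radius $1/\theta$.

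Since $p_i(z_0)=\int p_i\dd\omega=1+O(r_n)$, the function $g_i=p_i/p_i(z_0)$ belongs to $\cH$. Its boundary values form a probability density that is at least $\pi_{\min}/4$ and lies within $Cr_n$ of $\pi_i$ in $L^2(\omega)$.

Apply Proposition~\ref{prop:net} at depth $b_n$ to the positive harmonic function $g_i(\cdot/\theta)$. Call the resulting network $\phi_i$ and put $s_i(z)=\theta\phi_i(\theta z)$. Then
\[
\|s_i(z)\|\le\frac{d+1}{1-\theta\|z\|}\le\frac{d+1}{\delta(z)},\qquad\|s_i-\nabla\log g_i\|_{L^{2d}(D)}\le\theta^{1/2}n^{-d}.
\]
In particular, $s_i\in\cS_n(b_n^{-k})$. The proof of the first part now applies with these $g_i$ and $s_i$, and with the boundary values of $g_i$ in place of $\pi_i$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} A.~R. Barron and T.~M. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37 (1991).
\bibitem{BS} C. Bennett and R. Sharpley. \emph{Interpolation of Operators}. Academic Press, 1988.
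\bibitem{BT} S. Bienewald and L. Trottner. Statistical convergence of spherical first hitting diffusion models. arXiv:2605.07625, 2026.
\bibitem{DL} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem{dou} Z. Dou, S. Kotekal, Z. Xu and H.~H. Zhou. From optimal score matching to optimal sampling. Preprint, 2024.
\bibitem{ET} D.~E. Edmunds and H. Triebel. \emph{Function Spaces, Entropy Numbers, Differential Operators}. Cambridge University Press, 1996.
\bibitem{FR} J. Franke and T. Runst. Regular elliptic boundary value problems in Besov--Triebel--Lizorkin spaces. \emph{Math. Nachr.} 174 (1995).
\bibitem{fulee} G. Fu and W.~S. Lee. Approximation and generalization abilities of score-based neural network generative models for sub-Gaussian distributions. arXiv:2505.10880, 2025.
\bibitem{gao} Y. Gao and Y. Jiao. Local analyticity and optimal statistical rates for diffusion models. arXiv:2612.10145, 2026.
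\bibitem{johnsen} J. Johnsen. Elliptic boundary problems and the Boutet de Monvel calculus in Besov and Triebel--Lizorkin spaces. \emph{Math. Scand.} 79 (1996), 25--85. arXiv:1704.08555.
\bibitem{miya} B. Miyatake. Approximation families and the statistical efficiency of denoising score matching. arXiv:2610.36205, 2026.
\bibitem{oko} K. Oko, S. Akiyama and T. Suzuki. Diffusion models are minimax optimal distribution estimators. \emph{ICML}, 2023.
\bibitem{SH} J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48 (2020), with supplement.
\bibitem{SS} W.~R. Schucany and J.~P. Sommers. Improvement of kernel type density estimators. \emph{J. Amer. Statist. Assoc.} 72 (1977).
\bibitem{stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{steph} A. St\'ephanovitch, E. Aamari and C. Levrard. Generalization bounds for score-based generative models: a synthetic proof. Preprint, 2025.
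\bibitem{tsy} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27 (1999).
\bibitem{ye} M. Ye, L. Wu and Q. Liu. First hitting diffusion models for generating manifold, graph and categorical data. \emph{NeurIPS}, 2022.
\bibitem{zhang} K. Zhang, C.~H. Yin, F. Liang and J. Liu. Minimax optimality of score-based diffusion models: beyond the density lower bound assumptions. arXiv:2402.15602, 2024.
\bibitem{tzhang} T. Zhang. From $\eps$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34 (2006).
\end{thebibliography}

\end{document}
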